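\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\def\phi{\varphi}
\def\e{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Ergodic optimization and first returns]{Ergodic optimization and first returns in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the geodesic flow on a non-compact negatively curved manifold, Riquelme and Velozo bounded the limiting averages of a uniformly continuous potential along a sequence of ergodic measures, in terms of the vague limit of the sequence and of the mass that escapes. We give a short proof of their inequality. After a normalization, the potential induced on a compact set is bounded from above, and the inequality becomes Fatou's lemma applied to Kac's formula. The argument uses neither ergodicity nor the ergodic theorem, and infinite integrals need no separate treatment.
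\end{abstract}

\maketitle

\section{Introduction}

Given a dynamical system and a real function $\phi$ on its phase space, called a potential, \emph{ergodic optimization} studies the number
$$\beta(\phi):=\sup_{\nu}\int\phi\,d\nu,$$
where $\nu$ ranges over the invariant probability measures. A measure attaining the supremum is said to be \emph{maximizing}; see \cite{j} for a survey. For continuous systems and potentials on a compact metric space, such a measure is found by taking a limit of almost maximizing ones. Without compactness the limit may lose mass, and the supremum need not be attained. One remedy is to ask that $\phi$ tend to $-\infty$ at infinity, as in \cite{bf} for countable Markov shifts. For geodesic flows, Riquelme and Velozo \cite{rv} removed this restriction by estimating how much the lost mass can contribute to the integral. The purpose of this paper is to give a simpler proof of their estimate.

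We need some notation, which is completed in Section \ref{prelim}. Throughout, $M$ is a complete manifold of pinched negative curvature, $X=T^1M$, and $\g=(g_t)_{t\in\R}$ is the geodesic flow, whose non-wandering set is assumed to be non-compact. We write $\M(\g)$ and $\M_{\le1}(\g)$ for the invariant probability and sub-probability measures, and $\|\mu\|=\mu(X)$. \emph{Vague convergence} means convergence of the integrals of all functions in $C_c(X)$, the space of continuous functions with compact support.

\begin{definition}[\cite{rv}]
The maximal average at infinity of a continuous potential $\phi$ that is bounded from above is
$$\beta_\infty(\phi):=\sup\Big\{\limsup_{n\to\infty}\int\phi\,d\nu_n\ :\ \nu_n\in\M(\g),\ \nu_n\to0\text{ vaguely}\Big\}.$$
\end{definition}

This number and the integrals below may equal $-\infty$, and we agree that $0\cdot(-\infty)=0$.

\begin{theorem}\label{main}
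Let $\phi:X\to\R$ be uniformly continuous and bounded from above. If a sequence $(\mu_n)_n$ in $\M(\g)$ converges vaguely to $\mu\in\M_{\le1}(\g)$, then
$$\limsup_{n\to\infty}\int\phi\,d\mu_n\le\int\phi\,d\mu+(1-\|\mu\|)\beta_\infty(\phi).$$
\end{theorem}

For ergodic $\mu_n$ this is \cite[Theorem 1.2]{rv}; an extension to non-ergodic measures is indicated in \cite[Remark 3.4]{rv}. The theorem implies that $\phi$ has a maximizing measure whenever $\beta_\infty(\phi)<\beta(\phi)$ (Corollary \ref{cor}). Related inequalities for the pressure are proved in \cite[Theorem 1.3]{gst} for H\"older potentials and in \cite{v} for countable Markov shifts. We do not discuss the zero temperature results of \cite{rv}.

The proof in \cite{rv} follows a generic orbit of each $\mu_n$. It sorts the excursions from a compact set into short and long ones, closes up the long ones, and estimates their frequency with the ergodic theorem. The resulting error terms are removed by successive limits, and the case $\int\phi\,d\mu=-\infty$ is handled by truncation.

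Our proof replaces this analysis with one identity. Subtracting a constant and a compactly supported function reduces the theorem to upper semicontinuity of $\nu\mapsto\int f\,d\nu$ for a potential with $\beta(f)<0$. The integral of such an $f$ between two visits to a compact set $K$ is at most a constant $C$. By Kac's formula, the integral over the orbits that visit $K$ is then $C\nu(K)$ minus a series of \emph{non-negative} terms. Each term is an integral over a subset of $K$, so it is unaffected by the escape of mass. Fatou's lemma finishes the proof.

Two ideas are taken from \cite{rv}: penalizing the potential on a compact part of the space, and comparing a returning orbit segment with a periodic orbit. We prove the forms that we need in Lemmas \ref{lem:penalty} and \ref{lem:bound}. The second of these is analogous to the finiteness of Ma\~n\'e's action potential above the critical value \cite{m}. Inducing goes back to Kakutani and Kac \cite{kak,kac}, and induced potentials are a familiar tool for non-compact systems, see for instance \cite{s}. Our contribution is to derive the semicontinuity from a one-sided bound on the induced potential. The only property of the geodesic flow that we quote is the classical closing property, which is also the dynamical input of \cite{rv}.

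\medskip
\noindent{\bf Structure of the paper:} Section \ref{prelim} states the closing property and two textbook facts about measures. Section \ref{sec3} contains the proof of Theorem \ref{main} and its application to maximizing measures.

\section{Preliminaries}\label{prelim}

\subsection{Geometry}
Our standing assumptions are those of \cite{rv}. The manifold $M$ is connected and complete, and its sectional curvatures lie between two negative constants and have bounded derivatives. The non-wandering set $\Omega\subseteq X$ is non-compact, which forces $\pi_1(M)$ to be non-elementary. The set $\Omega$ is closed and invariant, and by Poincar\'e recurrence it carries every measure in $\M_{\le1}(\g)$.

Let $\pi:X\to M$ be the projection. Uniform continuity refers to the distance
$$d(x,y)=\max_{0\le s\le1}d(\pi g_sx,\pi g_sy),$$
which defines the usual topology of $X$. We fix $o\in M$ and set
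$$D_r=\{x\in X: d(o,\pi x)\le r\}.$$
These sets are compact and exhaust $X$. If $x\in D_r$, then $g_sx\in D_{r+|s|}$, and every $y$ with $d(x,y)\le\delta$ belongs to $D_{r+\delta}$.

\begin{theorem}[Closing property]\label{closing}
For all $r,\delta>0$ there is $L>0$ with the following property. If $t\ge2L$ and $x,g_tx\in\Omega\cap D_r$, then there are $z\in X$ and $\ell\in[t,t+L]$ such that $g_\ell z=z$ and
$$d(g_sx,g_sz)\le\delta\quad\text{for all }s\in[L,t-L].$$
\end{theorem}

This is the standard consequence of transitivity, local product structure and the closing lemma. A complete proof, valid even for vectors outside $\Omega$, is given in \cite[Proposition 2.5(1)]{gst}. The distance used there dominates ours.

\subsection{Ergodic theory}
The space $\M_{\le1}(\g)$ is compact and metrizable in the vague topology. We use the portmanteau theorem in the following form.

\begin{lemma}\label{port}
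Suppose that $\mu_n\to\mu$ vaguely in $\M_{\le1}(\g)$. If $E$ is a relatively compact Borel set with $\mu(\partial E)=0$, then $\int_Eu\,d\mu_n\to\int_Eu\,d\mu$ for every continuous $u:X\to\R$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c(X)$ with $1_E\le\chi\le1$. The measures $\chi\mu_n$ converge to $\chi\mu$ against bounded continuous functions. The function $u1_E$ is bounded and continuous $\mu$-almost everywhere, so \cite[Theorem 13.16]{kl} applies.
\end{proof}

Let $T=g_1$, and write $S_mF=\sum_{j=0}^{m-1}F\circ T^j$. For a Borel set $K$ and $m\ge1$, define
\begin{equation}\label{tower}
K_m=\{x\in K: Tx,\dots,T^{m-1}x\notin K,\ T^mx\in K\},\qquad Y=\bigcup_{j\in\Z}T^jK.
\end{equation}

\begin{lemma}[Kac's formula]\label{kac}
If $\nu$ is a finite $T$-invariant measure and $F$ is measurable and bounded from above, then
$$\nu(K)=\sum_{m\ge1}\nu(K_m)\qquad\text{and}\qquad\int_YF\,d\nu=\sum_{m\ge1}\int_{K_m}S_mF\,d\nu.$$
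\end{lemma}

\begin{proof}
The sets $T^jK_m$ with $0\le j<m$ partition the set of points whose $T$-orbit visits $K$ both at a non-positive time and at a positive time. By Poincar\'e recurrence for $T$ and $T^{-1}$, this set has full measure in $Y$. Integrate $1_K$, $F^+$ and $F^-$ over the partition and use invariance.
\end{proof}

\section{Ergodic optimization and maximizing measures}\label{sec3}

We begin with the normalization of the potential. It is a one-sided variant of \cite[Lemma 3.2]{rv}.

\begin{lemma}\label{lem:penalty}
Let $\phi$ be continuous and bounded from above, and let $c>\beta_\infty(\phi)$ be a real number. Then $\beta(\phi-\psi)<c$ for some $\psi\in C_c(X)$.
\end{lemma}

\begin{proof}
Choose $\psi_k\in C_c(X)$ with $\psi_k\ge k1_{D_k}$. If $\beta(\phi-\psi_k)\ge c$ for every $k\ge1$, there are $\nu_k\in\M(\g)$ such that
$$c-\frac1k+k\,\nu_k(D_k)\le\int\phi\,d\nu_k\le\sup\phi.$$
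Then $\nu_k(D_k)\to0$, so $\nu_k\to0$ vaguely, while $\limsup_k\int\phi\,d\nu_k\ge c$. This contradicts $c>\beta_\infty(\phi)$.
\end{proof}

For a normalized potential, Theorem \ref{main} takes the following form.

\begin{proposition}\label{prop:usc}
Let $f$ be uniformly continuous and bounded from above, with $\beta(f)<0$. If $\mu_n\to\mu$ vaguely in $\M_{\le1}(\g)$, then
$$\limsup_{n\to\infty}\int f\,d\mu_n\le\int f\,d\mu.$$
\end{proposition}

The closing property enters the proof only through the next bound.

\begin{lemma}\label{lem:bound}
Let $f$ be as in Proposition \ref{prop:usc}. For every $r>0$ there is $C\in\R$ such that
$$\int_0^tf(g_sx)\,ds\le C\qquad\text{whenever } t\ge0\text{ and }x,g_tx\in\Omega\cap D_r.$$
\end{lemma}

\begin{proof}
Choose $\e>0$ with $\beta(f)\le-\e$, and $\delta>0$ such that $d(x,y)\le\delta$ implies $|f(x)-f(y)|\le\e$. Take $L$ from Theorem \ref{closing}, and let $A$ be the maximum of $|f|$ on $D_{r+4L+\delta}$. We show that $C=5LA$ works. This is clear if $t<2L$.

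Otherwise, take $z$ and $\ell$ from Theorem \ref{closing}. For $s\in[0,L]\cup[t-L,t]$ we have $g_sx\in D_{r+L}$. In particular $g_{t-L}z\in D_{r+L+\delta}$. Hence $|f(g_sz)|\le A$ on the interval $[t-L,L+\ell]$, whose length is at most $3L$. It follows that
$$\int_0^tf(g_sx)\,ds\le2LA+\e t+\int_L^{t-L}f(g_sz)\,ds\le5LA+\e t+\int_L^{L+\ell}f(g_sz)\,ds.$$
The last integral runs over a period of $z$, so it is at most $\ell\beta(f)\le-\e t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:usc}]
The function $F=\int_0^1f\circ g_s\,ds$ is continuous and bounded from above, and $S_mF(x)=\int_0^mf(g_sx)\,ds$. If $\nu$ is a finite $T$-invariant measure, then $\hat\nu=\int_0^1(g_s)_*\nu\,ds$ is flow-invariant, and therefore
\begin{equation}\label{neg}
\int F\,d\nu=\int f\,d\hat\nu\le0.
\end{equation}
Note that $\hat\nu=\nu$ when $\nu\in\M_{\le1}(\g)$.

The boundaries $\partial D_r$ are pairwise disjoint, so all but countably many of them are $\mu$-null. Let $K=D_r$ with $\mu(\partial K)=0$. Define $K_m$ and $Y$ by \eqref{tower}, and take $C$ from Lemma \ref{lem:bound}. For every $\nu\in\M_{\le1}(\g)$, Kac's formula can be written as
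\begin{equation}\label{key}
\int_YF\,d\nu=C\nu(K)-\sum_{m\ge1}\int_{K_m}(C-S_mF)\,d\nu.
\end{equation}
Every term of the series is non-negative, because $S_mF\le C$ on $K_m\cap\Omega$.

Now put $\nu=\mu_n$ in \eqref{key}. The set $K_m$ is relatively compact, and its boundary lies in the $\mu$-null set $\bigcup_{j=0}^mT^{-j}\partial K$. By Lemma \ref{port}, the quantity $C\mu_n(K)$ and each term of the series converge to the corresponding quantities for $\mu$. Fatou's lemma for series gives
$$\limsup_{n\to\infty}\int_YF\,d\mu_n\le\int_YF\,d\mu.$$
The restriction of $\mu_n$ to $X\setminus Y$ is $T$-invariant, so $\int_{X\setminus Y}F\,d\mu_n\le0$ by \eqref{neg}. Thus
$$\limsup_{n\to\infty}\int f\,d\mu_n=\limsup_{n\to\infty}\int F\,d\mu_n\le\int_YF\,d\mu.$$
Finally, let $r\to\infty$. The sets $Y$ increase to $X$, so by monotone convergence for $F^+$ and $F^-$ the right hand side tends to $\int F\,d\mu=\int f\,d\mu$.
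\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c>\beta_\infty(\phi)$ be real, and take $\psi$ from Lemma \ref{lem:penalty}. The potential $f=\phi-\psi-c$ is uniformly continuous and bounded from above, and $\beta(f)<0$. Since $\|\mu_n\|=1$ and $\int\psi\,d\mu_n\to\int\psi\,d\mu$, Proposition \ref{prop:usc} reads
$$\limsup_{n\to\infty}\int\phi\,d\mu_n-\int\psi\,d\mu-c\le\int\phi\,d\mu-\int\psi\,d\mu-c\|\mu\|.$$
Cancel the integral of $\psi$, add $c$ to both sides, and let $c$ decrease to $\beta_\infty(\phi)$.
\end{proof}

We end by recovering the existence criterion of \cite[Proposition 3.6 and Corollary 3.7]{rv}.

\begin{corollary}\label{cor}
Let $\phi$ be uniformly continuous and bounded from above. Let $(\mu_n)_n$ be a sequence in $\M(\g)$ with $\int\phi\,d\mu_n\to\beta(\phi)$, and let $\mu$ be one of its vague accumulation points.
\begin{enumerate}
\item If $\mu\ne0$, then $\mu/\|\mu\|$ is a maximizing measure. Hence, if $\phi$ has no maximizing measure, then $\mu_n\to0$ vaguely.
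\item If $\beta_\infty(\phi)<\beta(\phi)$, then $\|\mu\|=1$. In particular $\phi$ has a maximizing measure.
\end{enumerate}
\end{corollary}

\begin{proof}
Accumulation points exist by compactness, and $\beta(\phi)$ is finite because $\phi$ is bounded from above and the flow has periodic orbits. Theorem \ref{main}, applied along a subsequence, gives
$$\beta(\phi)\le\int\phi\,d\mu+(1-\|\mu\|)\beta_\infty(\phi)\le\|\mu\|\beta(\phi)+(1-\|\mu\|)\beta_\infty(\phi)\le\beta(\phi).$$
All three inequalities are therefore equalities. The second one yields $\int\phi\,d\mu=\|\mu\|\beta(\phi)$, which proves (1). The third one yields $\|\mu\|=1$ when $\beta_\infty(\phi)<\beta(\phi)$, which proves (2).
\end{proof}

\end{document}
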